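# Spin(7)-structures with parallel torsion, and parallel skew torsion in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify locally all Spin(7)-manifolds with nonzero parallel characteristic torsion, with no assumption on the isotropy algebra and with the homogeneous cases included. They form five families. This completes and corrects Puhle's classification. We then prove a structure theorem for parallel skew torsion in every dimension, and determine which of these geometries carry a parallel spinor.

## 1. Introduction

A *geometry* $(M,g,T)$ is a connected Riemannian manifold with a 3-form $T$ that is parallel for $\nabla=\nabla^g+\frac12T$. Unless stated otherwise, "parallel", "curvature" and "holonomy" refer to $\nabla$.

Every Spin(7)-structure is preserved by a unique metric connection with skew torsion [Iv]. So Spin(7)-structures with parallel torsion correspond to 8-dimensional geometries with a parallel unit half-spinor, taken up to sign.

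### Known results

* Puhle [Pu] treated Spin(7)-structures for which the isotropy algebra of $T$ in $\mathfrak{spin}(7)$ is non-abelian. His main theorem states that they have two parallel spinors and are Riemannian products or naturally reductive. The case $dT=0$ was settled by Moroianu–Schwahn [MSc2], following Papadopoulos [Pa].
* Moroianu–Semmelmann [MSe], extending Friedrich [Fr], classified the $G_2$ case up to naturally reductive spaces. Storm [St] classified naturally reductive spaces in dimensions 7 and 8, but [MSe] leaves open which of them have holonomy in $G_2$.
* In arbitrary dimension, the irreducible case is due to Cleyton–Swann [CS], completed in [MSc1]. In general, a geometry fibres locally over a product of irreducible ones, with naturally reductive fibres [CMS, MSc1]. Cleyton–Moroianu–Semmelmann [CMS] classified the case where the holonomy acts trivially on the vertical space. A complete classification is described in [MSe] as seeming "out of reach for the moment".

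### Dimension eight

Identify 2-forms with skew endomorphisms by $F(X,Y)=g(FX,Y)$. Let $F_1,\dots,F_k$ be commuting parallel 2-forms on a geometry $(N,g,T)$ which annihilate $T$. The *extension of $N$ by $F_1,\dots,F_k$* is locally $N\times\mathbb R^k$, with
$$\hat g=g+\sum\eta_a^2,\qquad \hat T=T+\sum\eta_a\wedge F_a,\qquad \eta_a=dt_a+A_a,\quad dA_a=F_a .$$

We use three standard geometries [FI, AD].

* *Nearly parallel $G_2$-manifolds:* $T$ is a nonzero multiple of a parallel $G_2$-form.
* *Strict nearly Kähler 6-manifolds:* $T$ is a nonzero multiple of $\operatorname{Re}\Psi$ for a parallel SU(3)-structure $(\omega,\Psi)$.
* *3-$(\alpha,\delta)$-Sasaki 7-manifolds*, $\alpha\ne0$. The tangent bundle is $\mathcal V^3\oplus\mathcal H^4$, with an orthonormal coframe $\eta_r$ of $\mathcal V$ and complex structures $\omega_r\in\Lambda^2_+\mathcal H$. These satisfy $\omega_1\omega_2=-\omega_3$ and, cyclically, $d\eta_1=2\alpha\omega_1-2\delta\eta_{23}$. The torsion is $2(\delta-4\alpha)\eta_{123}+2\alpha\sum\eta_r\wedge\omega_r$. The splitting and the $G_2$-form $\eta_{123}+\sum\eta_r\wedge\omega_r$ are parallel.

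**Theorem A.** *An 8-dimensional geometry with $T\neq0$ locally preserves a Spin(7)-structure if and only if it is locally one of the following.*

**(I)** *$Y\times\mathbb R$, with $Y$ nearly parallel $G_2$.*

**(II)** *The extension of a product of Kähler manifolds $(N_i,\omega_i)$, of complex dimensions $m_i$ with $\sum m_i=3$, by $(F_1,F_2)=\sum v_i\,\omega_i$. The vectors $v_i\in\mathbb R^2$ are arbitrary, not all zero, and $N_i$ is Einstein with constant $\langle v_i,\sum_j m_jv_j\rangle$.*

**(III)** *The extension of a strict nearly Kähler 6-manifold by two commuting parallel primitive $(1,1)$-forms, possibly zero.*

**(IV)** *$X_t\times\mathbb R^2$ for $0\ne t\in\mathbb R^4$. Here $X_t$ is the naturally reductive space given in an orthonormal frame $e_1,e_2,e_3,f_1,f_2,f_3$ by*
$$T=t_0e_{123}+t_1\sum_{\rm cyc}e_{12}\wedge f_3+t_2\sum_{\rm cyc}f_{12}\wedge e_3+t_3f_{123},$$
$$R=(t_0t_2+t_1t_3-t_1^2-t_2^2)\sum_{\rm cyc}(e_{12}+f_{12})^{\otimes2}.$$

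**(V)** *The extension of a 3-$(\alpha,\delta)$-Sasaki 7-manifold by one parallel section of $\Lambda^2_-\mathcal H$, possibly zero.*

*Moreover, the holonomy algebra of any Spin(7)-structure with parallel $T\ne0$ lies in $\mathfrak g_2$. In the simply connected case there are therefore a parallel vector field and parallel spinors of both chiralities.*

The forms allowed in (III) and (V) are described in §4.4. The constructions themselves have precedents, for example in [AFF, CMS, GGP]. What is new is that the list is complete.

**Corollary 1.** *If a closed 8-manifold has a Spin(7)-structure with nonzero parallel torsion, its Euler characteristic and all its Pontryagin numbers vanish.*

The next corollary settles the case left open in [MSe].

**Corollary 2.** *The 7-dimensional geometries with $T\ne0$ and holonomy algebra in $\mathfrak g_2$ are locally:*

* *nearly parallel $G_2$-manifolds, 3-$(\alpha,\delta)$-Sasaki manifolds, and $X_t\times\mathbb R$;*
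* *the analogues of (II) and (III) with one 2-form instead of two;*
* *$\mathbb R$ times the analogue of (II) over a product of two real surfaces.*

In §7 we show that the alternative "product or naturally reductive" of [Pu] is false, and that one class listed there is empty.

### All dimensions

A *quadratic* Lie algebra $(\mathfrak l,B)$ is a Lie algebra with an invariant nondegenerate symmetric form, of any signature.

Call $N^{4m}$ *quaternion-Kähler with constant $\lambda$* if it has a Levi-Civita parallel bundle, locally spanned by a quaternionic triple $J_1,J_2,J_3$, such that
$$R^g(X,Y)+\lambda\textstyle\sum_r g(J_rX,Y)J_r\quad\text{commutes with }J_1,J_2,J_3.\tag{1}$$
For $m\ge2$, condition (1) is automatic for some $\lambda$ [Be, Ch. 14]. For $m=1$ it means anti-self-dual Einstein. We allow $\lambda=0$.

A *coset datum* consists of:

1. a product $N=N_1\times\dots\times N_k$, $k\geq0$, where each $N_i$ is either Kähler (put $\mathfrak c_i=\operatorname{Im}\mathbb C$) or quaternion-Kähler with constant $\lambda_i$ (put $\mathfrak c_i=\operatorname{Im}\mathbb H$);
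2. a quadratic Lie algebra $(\mathfrak l,B)$ with homomorphisms $\rho_i:\mathfrak l\to\mathfrak c_i$ whose adjoints satisfy, for every quaternionic index $i$,
$$\rho_i\rho_i^*=\lambda_i\,\mathrm{Id},\qquad\rho_i\rho_j^*=0\quad(j\ne i);\tag{2}$$
3. a nondegenerate subalgebra $\mathfrak a\subset\mathfrak l$ with $\mathfrak a^\perp$ positive definite.

In §5 we construct from each datum a geometry, its *coset bundle*. It fibres over $N$ with the local coset space $L/A$ as fibre. Its tangent space is $\mathfrak a^\perp\oplus TN$, and the nonzero torsion components are
$$T(x,y,z)=-B([x,y],z),\qquad T(x,Y,Z)=-g(\rho_i(x)Y,Z)\quad(Y,Z\in TN_i).$$

**Theorem B.** *Every geometry is locally a product of a coset bundle and of factors of the following kinds: torsion-free Riemannian manifolds, 3-manifolds with $T$ a constant multiple of the volume form, strict nearly Kähler 6-manifolds, and nearly parallel $G_2$-manifolds. Conversely, every such product is a geometry.*

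For $k=0$, coset bundles reduce to Kostant's description of naturally reductive spaces [Ko]. Allowing $B$ to be indefinite is his idea.

For a Kähler factor of complex dimension $m_i$, let $E_i=\mathbb C^2$, with $\sqrt{-1}\in\mathfrak c_i$ acting with eigenvalues $\pm\frac{m_i}2\sqrt{-1}$. For a quaternionic factor of real dimension $4m_i$, let $E_i=S^{m_i}\mathbb C^2$. Let $\Sigma$ denote the complex spin module.

**Theorem C.** *A geometry locally has a nonzero parallel spinor if and only if it is locally a product of a torsion-free manifold with a parallel spinor, strict nearly Kähler 6-manifolds, nearly parallel $G_2$-manifolds, and a coset bundle such that:*

(a) *condition (2) also holds for each Kähler index $i$, for a constant $\lambda_i$ with $\mathrm{Ric}_{N_i}=m_i\lambda_i\,g$;*

(b) *$\mathfrak a$, acting through $\mathrm{ad}$ and the $\rho_i$, annihilates a nonzero vector of $\Sigma(\mathfrak a^\perp)\otimes E_1\otimes\dots\otimes E_k$.*

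These classifications are local, and the families overlap. We do not classify the building blocks, such as Kähler–Einstein manifolds or quadratic Lie algebras.

## 2. Preliminaries

We pass to the universal cover. Let $\mathfrak h\subset\mathfrak{so}(V)=\Lambda^2V$ be the holonomy algebra, with $|e_{12}|=1$. We view tensors as functions on the holonomy bundle, and write $T_X=T(X,\cdot,\cdot)$ and $R(X,Y,Z,U)=g(R(X,Y)Z,U)$.

The first Bianchi identity, valid in any signature, is
$$\sum_{\rm cyc}R(X,Y,Z,U)=\sum_{\rm cyc}g(T(X,Y),T(Z,U)),\tag{3}$$
with cyclic sums over $X,Y,Z$. So $R-\sum_aT_{e_a}\otimes T_{e_a}$ is an algebraic curvature tensor. Hence $R$ is pair symmetric and lies in $S^2\mathfrak h$. With $w:S^2\Lambda^2V\to\Lambda^4V$ the wedge product, (3) reads
$$w(R)=\sigma(T):=\textstyle\sum_aT_{e_a}\wedge T_{e_a}.\tag{4}$$

For any 2-form $A$ we have $\sum_{\rm cyc}A(T(X,Y),Z)=(A\cdot T)(X,Y,Z)$. This has three consequences.

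* A parallel 2-form which annihilates $T$ is closed.
* If $\xi$ is a parallel vector field, then $T_\xi\cdot T=0$. To see this, put $U=\xi$ in (3).
* By pair symmetry, $\sum_{\rm cyc}R(T(X,Y),Z)=0$. So the second Bianchi identity is $\sum_{\rm cyc}(\nabla_XR)(Y,Z)=0$.

For $\mathfrak g\subset\mathfrak{so}(V)$ put $\mathcal K(\mathfrak g)=S^2\mathfrak g\cap\ker w$. The following lemma is standard [CS, CMS].

**Lemma 1.** (a) *If $\mathfrak g$ preserves an orthogonal splitting $V=\bigoplus V_i$, then $\mathcal K(\mathfrak g)=\bigoplus\mathcal K(\mathfrak g\cap\mathfrak{so}(V_i))$.*

(b) *If $\mathfrak h$ preserves such a splitting and $T\in\bigoplus\Lambda^3V_i$, then the geometry is locally a product, and $\mathfrak h=\bigoplus(\mathfrak h\cap\mathfrak{so}(V_i))$.*

*Proof.* (a) Let $S\in\mathcal K(\mathfrak g)$ and $i\ne j$. Pair symmetry gives $S(V_i,V_j)=0$, and then the Bianchi identity gives $S(V_i,V_i)V_j=0$.

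(b) Every $T_X$ preserves the $V_i$, so they are $\nabla^g$-parallel. Apply the de Rham and Ambrose–Singer theorems. ∎

## 3. Extensions and quotients

In this section metrics may be indefinite. For definite $B$ the construction goes back to [CMS].

Let $(N,g,T)$ be a geometry and $(\mathfrak l,B)$ a quadratic Lie algebra. An *$\mathfrak l$-extension* of $N$ is a principal bundle $\pi:P\to N$ with structure algebra $\mathfrak l$, together with a connection $\theta$ and a bundle map $\rho:\operatorname{ad}P\to\mathfrak{so}(TN)$. With $\Theta=d\theta+\frac12[\theta,\theta]$, we require:

* **(E1)** $\rho$ is a fibrewise homomorphism whose values annihilate $T$;
* **(E2)** $\rho$ is parallel;
* **(E3)** $B(\Theta(Y,Z),x)=-g(\rho(x)Y,Z)$.

**Lemma 2.** (a) *On $TP=\mathfrak l\oplus\pi^*TN$ take the metric $B+g$. Define $\hat\nabla$ by making the fundamental fields $x\in\mathfrak l$ parallel and setting $\hat\nabla=\pi^*\nabla-\rho(\theta)$ on $\pi^*TN$. Then $P$ is a geometry. Its torsion $\hat T$ is $\pi^*T$ plus the components*
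$$\hat T(x,Y,Z)=-g(\rho(x)Y,Z),\qquad\hat T(x,y,z)=-B([x,y],z),$$
*and its curvature is*
$$\hat R=\pi^*R-\rho(\Theta).\tag{5}$$

(b) *Conversely, let $\mathfrak l$ be a nondegenerate space of parallel vector fields on a geometry $(P,\hat g,\hat T)$, with $\hat T(\mathfrak l,\mathfrak l)\subset\mathfrak l$. Then $P$ is locally an $\mathfrak l$-extension of a geometry $P/\mathfrak l$, with $\rho(x)=-\hat T_x|_{\mathfrak l^\perp}$.*

(c) *An $\mathfrak l$-extension of $N$ is locally determined by the value of $\rho$ at one point of $P$.*

*Proof.* (a) The connection is metric. Its torsion has $\mathfrak l$-part $d\theta=\Theta-\frac12[\theta,\theta]$ and horizontal part $\pi^*T-\rho(\theta)\wedge\pi_*$. By (E3), this is the stated 3-form.

For fixed $x\in\mathfrak l$, the endomorphism $\rho(x)$ is $\hat\nabla$-parallel. In horizontal directions this is (E2). In a vertical direction $y$, its derivative is $\rho([y,x])-[\rho(y),\rho(x)]=0$. The form $\pi^*T$ is parallel by (E1). So $\hat\nabla\hat T=0$. Computing the curvature of $\pi^*\nabla=\hat\nabla+\rho(\theta)$ gives (5).

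(b) For $x\in\mathfrak l$ we have $\mathcal L_x=\hat\nabla_x-\hat T_x$ and $\hat T_x\cdot\hat T=0$. So $\mathfrak l$ is a quadratic Lie algebra with $[x,y]=-\hat T(x,y)$, and $\rho$ is a homomorphism. The flows of $\mathfrak l$ preserve $\hat g$, $\hat T$ and $\mathfrak l^\perp$. Thus $P$ is locally a principal bundle, and the projection $\theta$ to $\mathfrak l$ is a connection.

The invariant connection $\hat\nabla+\rho(\theta)$ on $\mathfrak l^\perp$ equals $\mathcal L_x$ in the direction $x$, so it descends to the leaf space. Its torsion is the horizontal part of $\hat T$, which is parallel because $\rho(x)$ annihilates it. This also gives (E1). Condition (E2) follows from $\hat\nabla\hat T=0$, and (E3) from the skew symmetry of $\hat T$.

(c) Use the radial gauge in a coordinate ball. Then (E2) determines $\rho$ along rays, and (E3) determines $\Theta$. In a radial gauge, $\Theta$ determines $\theta$. ∎

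For $\mathfrak l=\mathbb R^k$ and $\rho(x_a)=-F_a$, this is the extension of §1. Formula (5) becomes
$$\hat R=R+\textstyle\sum F_a\otimes F_a.\tag{6}$$

## 4. Proof of Theorem A

### 4.1. A parallel vector field exists

**Proposition 3.** *If $\mathfrak h\subset\mathfrak{spin}(7)$ and $T\ne0$, then $\mathfrak h$ fixes a nonzero vector of $V=\mathbb R^8$.*

*Proof.* Conjugate a maximal abelian subalgebra $\mathfrak t\subset\mathfrak h$ into the diagonal of $\mathfrak{su}(4)\subset\mathfrak{spin}(7)$. It acts on $V=\mathbb C^4$ with weights $x_1,\dots,x_4\in\mathfrak t^*$ of sum zero. On the vector representation $\mathbb R^7$ its weights are $0$ and $x_i+x_j$ for $i<j$.

Suppose one weight vanishes, say $x_4=0$. Then $V$ and $\mathbb R^7\oplus\mathbb R$ both have weights $0,0,\pm x_1,\pm x_2,\pm x_3$. They are therefore isomorphic $\mathfrak h$-modules, and we are done.

Now suppose that all $x_i\ne0$. We derive a contradiction. Up to conjugation, a monomial 3-form of weight zero must be $dz_a\wedge dz_b\wedge d\bar z_c$, where $\{a,b,c,d\}=\{1,2,3,4\}$ and $x_a+x_b=x_c$. This condition is equivalent to $x_d=-2x_c$. When it holds, draw an arrow $c\to d$.

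No vertex $d$ receives two arrows: if $a\to d$ as well, then $x_a=x_c$ and so $x_b=0$. There are no directed cycles. So the graph is a forest of rooted trees. On each tree, the sum of the weights is an odd multiple of the weight of the root. Since $\sum x_i=0$, there are at least two trees, and hence at most two arrows. If there are two arrows, there are exactly two trees, so all $x_i$ are proportional and $\dim\mathfrak t=1$.

Thus $T$ is a sum of one or two nonzero terms $\tau_d=\operatorname{Re}(u_d\,dz_a\wedge dz_b\wedge d\bar z_c)$, $u_d\in\mathbb C$, with different omitted indices $d$. Let $\omega_i$ be the area form of the $i$-th coordinate plane.

*One term.* The kernel of $T$ is the $d$-th plane, which splits off by Lemma 1(b). Since $\omega_d\notin\mathfrak{spin}(7)$, the algebra $\mathfrak h$ acts trivially on this plane. So $x_d=0$, a contradiction.

*Two terms $\tau_d,\tau_{d'}$.* Here $\mathfrak h$ has rank one. If $\mathfrak h\cong\mathfrak{su}(2)$, the absence of zero weights makes $-1\in \mathrm{SU}(2)$ act as $-\mathrm{Id}$, which forces $T=0$. So $\mathfrak h=\mathbb RA$ and $R=f\,A\otimes A$. By (4),
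$$\sigma(T)=2f\sum_{i<j}x_i(A)x_j(A)\,\omega_i\wedge\omega_j .$$
The cross terms between $\tau_d$ and $\tau_{d'}$ in $\sigma(T)$ have nonzero weight under $\mathrm U(1)^4$. They therefore contribute to no $\omega_i\wedge\omega_j$. Also, $\sigma(\tau_d)$ is a nonzero multiple of $(\omega_a+\omega_b-\omega_c)^2$.

It follows that the coefficient of $\omega_d\wedge\omega_{d'}$ vanishes, so $f=0$. But for $i\notin\{d,d'\}$, the coefficient of $\omega_i\wedge\omega_{d'}$ comes from $\tau_d$ alone and is nonzero. This is a contradiction. ∎

### 4.2. Two normal forms

**Lemma 4.** *Suppose $\mathfrak h$ fixes orthonormal vectors $\eta_1,\eta_2$ and an SU(3)-structure $(\omega,\Psi)$ on their orthogonal complement. Suppose that*
$$T=\eta_1\wedge F_1+\eta_2\wedge F_2+c\operatorname{Re}\Psi$$
*with $F_a$ of type $(1,1)$. Then $M$ is locally in (II) or (III).*

*Proof.* By Lemma 2(b), $M$ is the extension of a geometry $N^6$, with torsion $c\operatorname{Re}\Psi$, by the commuting parallel forms $F_a$. The form $\omega$ commutes with the $F_a$, so it descends to a parallel form on $N$.

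If $c\ne0$, then $F_a\cdot\operatorname{Re}\Psi=0$ gives $F_a\in\mathfrak{su}(3)$. So $\Psi$ also descends to a parallel form, and we are in (III).

If $c=0$, then $N$ is Kähler. The joint eigenspaces of the $F_a$ split it as $\prod N_i$, with $(F_1,F_2)=\sum v_i\omega_i$. The Ricci form of $N$ is $-R^N(\omega)$. By (6), the curvature of $M$ takes values in $\mathfrak{su}(3)$ exactly when this Ricci form equals
$$\sum_a\langle F_a,\omega\rangle F_a=\sum_i\Big\langle v_i,\sum_jm_jv_j\Big\rangle\omega_i.$$
This is (II). ∎

Next write $V=\mathcal V\oplus\mathcal H\oplus\mathbb Re_8$, with $\eta_r,\omega_r$ satisfying the algebraic relations of §1. Put $C_1=\omega_1-2\eta_{23}$, and define $C_2,C_3$ cyclically. The $C_r$ span a subalgebra $\mathfrak{su}_c(2)$. The stabilizer of $\mathcal V$ in $\mathfrak g_2$ is $\mathfrak{so}(4)=\Lambda^2_-\mathcal H\oplus\mathfrak{su}_c(2)$.

**Lemma 5.** *Suppose $\mathfrak h\subset\mathfrak{so}(4)$ and*
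$$T=p\,\eta_{123}+q\textstyle\sum\eta_r\wedge\omega_r+e_8\wedge F,\qquad F\in\Lambda^2_-\mathcal H,\tag{7}$$
*with $q\neq0$. Then $M$ is locally in (V).*

*Proof.* By Lemma 2(b), $M$ is the extension by $F$ of a geometry $Y^7$. Since $F\in\mathfrak{so}(4)$, the connection of $Y$ preserves the SO(4)-structure. As in [MSe], we find the Reeb fields by making the connection on $\mathcal V$ flat.

Put $s=p+2q$ and $\Xi=\sum_{\rm cyc}\eta_{23}\wedge\omega_1$. The vertical directions contribute $2pq\,\Xi+6q^2\mathrm{vol}_{\mathcal H}$ to $\sigma(T_Y)$, and the horizontal directions contribute $4q^2\Xi$. Thus
$$\sigma(T_Y)=2qs\,\Xi+6q^2\mathrm{vol}_{\mathcal H},\qquad \textstyle\sum C_r\wedge C_r=-4\,\Xi+6\,\mathrm{vol}_{\mathcal H}.$$
We have $\mathrm{vol}_{\mathcal H}\in w(S^2\Lambda^2_-)$, and $\mathcal K(\mathfrak{so}(4))\subset S^2\Lambda^2_-$ by Lemma 1(a). So (4) gives
$$R^Y\in-\tfrac{qs}2\textstyle\sum C_r\otimes C_r+S^2\Lambda^2_- .$$
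Hence the curvature of $\mathcal V$ is $qs\sum_{\rm cyc}C_1\otimes\eta_{23}$.

Consider the connection $\nabla'=\nabla^Y-s\sum_{\rm cyc}\eta_1\otimes\eta_{23}$ on $\mathcal V$. In its curvature, the coefficient of the endomorphism $\eta_{23}$ is
$$qs(\omega_1-2\eta_{23})-s(p\eta_{23}+q\omega_1)+s^2\eta_{23}=0.$$
So we may choose the oriented orthonormal frame $\eta_r$ to be $\nabla'$-parallel. Then, cyclically,
$$d\eta_1=-2s\,\eta_{23}+(p\eta_{23}+q\omega_1)=q\omega_1-(p+4q)\eta_{23}.$$
Thus $Y$ is 3-$(\alpha,\delta)$-Sasaki with $2\alpha=q$ and $2\delta=p+4q$, and $T_Y$ is its standard torsion. ∎

### 4.3. The cases

Let $\mathfrak k\ne0$ be the fixed space of $\mathfrak h$, and let $W=\mathfrak k^\perp$. By invariance, $T(\mathfrak k,\mathfrak k)\subset\mathfrak k$. By Lemma 2(b), $\mathfrak k$ is a compact Lie algebra. The map $\rho(x)=-T_x|_W$ is a representation of $\mathfrak k$ which commutes with $\mathfrak h$ and annihilates $T_W=T|_W$.

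The stabilizers in $\mathfrak{spin}(7)$ of one, two and three orthonormal vectors are $\mathfrak g_2$, $\mathfrak{su}(3)$ and $\mathfrak{su}(2)$. Therefore $\dim\mathfrak k\in\{1,2,4,8\}$.

**Case $\dim\mathfrak k=1$.** The maximal subalgebras of $\mathfrak g_2$ are $\mathfrak{su}(3)$, $\mathfrak{so}(4)$ and the irreducible $\mathfrak{so}(3)$ [Dy]. Since $\mathfrak h$ fixes no vector in $W$, it is $\mathfrak g_2$, the irreducible $\mathfrak{so}(3)$, or a subalgebra of $\mathfrak{so}(4)$.

Under the irreducible $\mathfrak{so}(3)$, the summands of $\Lambda^2W$ have dimensions $3,7,11$, and those of $\Lambda^3W$ have dimensions $1,5,7,9,13$. So in the first two cases $T$ is a multiple of the $G_2$-form, which gives (I).

In the third case $\mathfrak h$ projects onto $\mathfrak{su}_c(2)$, since it fixes no vector of $\mathcal V$. It is not a diagonal $\mathfrak{su}(2)$, since that fixes a vector of $\mathcal H$. So it contains $\mathfrak{su}_c(2)$. Under this algebra $\mathcal H$ is quaternionic, $\Lambda^2_+\cong\mathcal V$, and $\Lambda^2_-$ is trivial. The invariant 3-forms are therefore those in (7). If $q=0$, Lemma 1(b) would give $\eta_{23}\in\mathfrak h\subset\mathfrak{spin}(7)$, which is false. So Lemma 5 applies.

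**Case $\dim\mathfrak k=2$.** Here $\mathfrak h\subset\mathfrak{su}(3)$ and $T=\eta_1\wedge F_1+\eta_2\wedge F_2+T_W$. Let $x_1,x_2,x_3$ be the weights of a maximal abelian subalgebra of $\mathfrak h$ on $W=\mathbb C^3$.

Suppose they are all nonzero. Forms of type $(2,0)$ have weights $-x_k$, and forms of type $(2,1)$ have weights $x_k$ or $-2x_k$. So the $F_a$ have type $(1,1)$, and $T_W$ has type $(3,0)+(0,3)$. Lemma 4 applies.

Otherwise $\mathfrak h$ has rank one and a zero weight, but no fixed vector in $W$. So $\mathfrak h=\mathfrak{so}(3)$ and $W=\mathbb R^3\otimes\mathbb R^2$. The $F_a$ are then multiples of $\omega$. If one of them is nonzero, then $\omega\cdot T_W=0$. This forces $T_W=0$, because $\omega$ has odd weights on $\Lambda^3W$, and Lemma 4 applies.

If both $F_a$ vanish, then $\mathbb R^2$ splits off. The space of invariant 3-forms is $\Lambda^3\mathbb R^3\otimes S^3\mathbb R^2$, so $T$ is as in (IV). With $\mu=e_2\wedge f_3+f_2\wedge e_3$, we have
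$$T_{e_1}=t_0e_{23}+t_1\mu+t_2f_{23},\qquad T_{f_1}=t_1e_{23}+t_2\mu+t_3f_{23},\qquad\mu\wedge\mu=-2e_{23}\wedge f_{23}.$$
So the tensor $R$ in (IV) solves (4). It is the only solution, since $\mathcal K(\mathfrak h)=0$ by Lemma 1(a). Being invariant, it is parallel, and we are in (IV).

**Case $\dim\mathfrak k=4$.** Here $0\ne\mathfrak h\subset\Lambda^2_-W$, and $T_W=0$ because $\Lambda^3W\cong W$. The map $\rho$ takes values in $\Lambda^2_+\oplus\mathfrak z$, where $\mathfrak z$ is the centralizer of $\mathfrak h$ in $\Lambda^2_-$, of dimension at most 1. Every abelian subalgebra of $\Lambda^2_+\oplus\mathfrak z$ lies in $\mathbb R\omega\oplus\mathfrak z\subset\mathfrak u(2)$ for some complex structure $\omega\in\Lambda^2_+$. There are three possibilities.

* $\mathfrak k$ is abelian. Then $\rho$ has rank at most 2. Apply Lemma 4 to a plane in $\mathfrak k$ containing $(\ker\rho)^\perp$.
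* $\mathfrak k=\mathfrak{su}(2)\oplus\mathbb Re_8$ and $\rho(\mathfrak{su}(2))=0$. Then $T=\eta_3\wedge p\eta_{12}+e_8\wedge F$. Apply Lemma 4 to $\eta_3,e_8$.
* $\mathfrak k=\mathfrak{su}(2)\oplus\mathbb Re_8$ and $\rho:\mathfrak{su}(2)\to\Lambda^2_+$ is an isomorphism, hence a homothety. Then $\rho(e_8)\in\Lambda^2_-$, and Lemma 5 applies.

**Case $\dim\mathfrak k=8$.** If $\mathfrak k=\mathfrak{su}(3)$, take $\eta_1,\eta_2$ in a Cartan subalgebra. Define the complex structure on its complement by three roots with sum zero. The weight count of the second case shows that Lemma 4 applies. Otherwise $\mathfrak k$ is $\mathfrak{su}(2)\oplus\mathbb R^5$ or $\mathfrak{su}(2)^2\oplus\mathbb R^2$. Then $T=p\,e_{127}+q\,e_{348}$, and Lemma 4 applies again.

**Converse.** Family (I) is clear. Families (II), (III) and (V) are geometries by Lemma 2(a). In (II) the holonomy algebra lies in $\mathfrak{su}(3)$, by the computation in Lemma 4. In (III) and (V), the extending forms annihilate the parallel SU(3)- or $G_2$-structure, so that structure stays parallel.

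In (IV), the pair $(T,R)$ is $\mathfrak{so}(3)$-invariant and satisfies both Bianchi identities, by (4) and §2. Nomizu's construction [No] realizes it, locally uniquely, with holonomy algebra in $\mathfrak{so}(3)\subset\mathfrak{su}(3)$.

The last assertion of Theorem A follows from Proposition 3: if $\xi$ and $\psi$ are parallel, so is $\xi\cdot\psi$. ∎

### 4.4. The extending forms, and the corollaries

In (III), suppose some $F_a\ne0$. The holonomy of the base then centralizes a nonzero element of $\mathfrak{su}(3)$. By [MSc1], a strict nearly Kähler 6-manifold with holonomy algebra smaller than $\mathfrak{su}(3)$ is locally $S^3\times S^3$ or the twistor space of an anti-self-dual Einstein 4-manifold. The first has holonomy $\mathfrak{so}(3)$, whose centralizer in $\mathfrak{su}(3)$ is zero. So the base is a twistor space.

If moreover $F_1,F_2$ are independent, the holonomy lies in a Cartan subalgebra $\mathfrak t^2$. As $\mathcal K(\mathfrak t^2)=0$, the curvature is determined by the torsion, and the base is locally $\mathrm{SU}(3)/T^2$.

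In (V), $Y$ fibres locally over an anti-self-dual Einstein 4-manifold [ADS]. For vertical $\xi$ we have $T_\xi|_{\mathcal H}\in\Lambda^2_+$, so $F$ is the pullback of a parallel anti-self-dual form. If $F\ne0$, the base is Kähler–Einstein for the opposite orientation and has vanishing Bochner tensor. It is therefore locally $\mathbb{CP}^2$, $\mathbb C^2$ or $\mathbb{CH}^2$.

*Proof of Corollary 1.* Locally there is a parallel field $\xi\ne0$, and pair symmetry gives $R(\xi,\cdot)=0$. So contraction with $\xi$ kills every characteristic form of $\nabla$. Those of degree 8 therefore vanish. ∎

*Proof of Corollary 2.* Apply Theorem A to $Y\times\mathbb R$. The parallel fields in $\ker T$ span a Euclidean factor, so splitting off any one of them gives the same $Y$ locally. It remains to find the members of the list that have such a field.

Families (I) and (IV) always do. In (III), $\ker T\ne0$ exactly when $F_1,F_2$ are dependent. In (V), it happens exactly when $F=0$. In (II),
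$$\ker T=\{v_i\}^\perp\oplus\bigoplus_{v_i=0}TN_i .$$
So either the $v_i$ are collinear, or there are three surfaces, one of which has $v_i=0$ and is flat. These are the listed cases. Each has holonomy algebra in $\mathfrak g_2$, as in the converse above. ∎

## 5. Proof of Theorem B

### 5.1. Construction of coset bundles

Fix a coset datum. Let $\mathfrak c_i$ act on $TN_i$ through the complex structure or through a local quaternionic frame. Define a $\mathfrak c_i$-valued 2-form on $N_i$ by $\langle\omega_i(Y,Z),q\rangle=g(qY,Z)$. Choose local $\mathfrak c_i$-valued 1-forms $\beta_i$ as follows.

* If $N_i$ is Kähler, take $d\beta_i=-\omega_i$.
* If $N_i$ is quaternionic with $\lambda_i=0$, use a parallel frame and take $d\beta_i=-\omega_i$.
* If $N_i$ is quaternionic with $\lambda_i\ne0$, let $\lambda_i\beta_i$ be the connection form of the frame. By (1), $d\beta_i+\frac{\lambda_i}2[\beta_i,\beta_i]=-\omega_i$.

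Let $L$ be a Lie group with Lie algebra $\mathfrak l$. On $P=N\times L$ take the connection with local form $\theta=\sum\rho_i^*\beta_i$, and take $\rho=\bigoplus\rho_i$. Condition (E1) is clear. For quaternionic $i$, (2) gives $\rho_i\theta=\lambda_i\beta_i$, which is (E2) on that factor. On Kähler factors (E2) is automatic.

Invariance of $B$ gives $[x,\rho_i^*q]=\rho_i^*[\rho_ix,q]$. Hence
$$\Theta=\sum_i\rho_i^*\big(d\beta_i+\tfrac12[\rho_i\theta,\beta_i]\big)=-\sum_i\rho_i^*\omega_i,$$
which is (E3). So $P$ is a possibly indefinite geometry, by Lemma 2(a).

The coset bundle is the quotient $P/\mathfrak a$ given by Lemma 2(b). It is Riemannian because $\mathfrak a^\perp$ is positive definite. This proves the converse part of Theorem B.

### 5.2. Every geometry arises in this way

We first remove the parallel part of the curvature by an extension. We then take the quotient by the resulting parallel fields.

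**Step 1: the non-parallel part of the curvature.** Let $\mathfrak b\subset\mathfrak h$ be the span of all values $(\nabla_XR)(Y,Z)$ over the holonomy bundle. It is an ideal. Differentiating (4) shows that $\nabla_XR\in\mathcal K(\mathfrak b)$.

Write $V=V_0\oplus V_1\oplus\dots\oplus V_n$, where $V_0$ is the fixed space of $\mathfrak b$ and the other summands are irreducible. By Lemma 1(a), $\mathfrak b=\bigoplus_{i\geq1}\mathfrak b_i$, with $\mathfrak b_i\subset\mathfrak{so}(V_i)$ irreducible. By the second Bianchi identity, the $i$-th component of $\nabla R$ lies in $V_i^*\otimes\mathcal K(\mathfrak b_i)$. It satisfies that identity, and it is nonzero somewhere.

We use Berger's theorem in its algebraic form [Ber, Br]. Suppose an irreducible orthogonal Lie algebra is spanned by the values of its curvature tensors and admits a nonzero formal covariant derivative of curvature. Then it is one of
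$$\mathfrak{so}(m),\ \ \mathfrak u(m),\ \ \mathfrak{su}(m),\ \ \mathfrak{sp}(m),\ \ \mathfrak{sp}(m)\oplus\mathfrak{sp}(1),\ \ \mathfrak g_2,\ \ \mathfrak{spin}(7),\tag{8}$$
in its usual holonomy representation. So each $\mathfrak b_i$ is on this list. The only entries fixing a nonzero 3-form are $\mathfrak{so}(3)$, $\mathfrak{su}(3)$ and $\mathfrak g_2$.

**Step 2: the parallel part.** Write $R=R_{\mathfrak b}+S$, where $R_{\mathfrak b}$ is the orthogonal projection of $R$ to $S^2\mathfrak b$. Then $\nabla S=0$. So $S$ is an equivariant symmetric endomorphism of $\mathfrak h$, with $S\mathfrak b\perp\mathfrak b$.

Its image $\mathfrak a$ is an ideal. It commutes with $\mathfrak b$, since for $y\in\mathfrak b$ and $x\in\mathfrak h$,
$$[y,Sx]=S[y,x]\in\mathfrak b\cap S\mathfrak b=0 .$$
Make $\mathfrak a$ quadratic by setting $B(x,y)=-\langle (S|_{\mathfrak a})^{-1}x,y\rangle$.

**Step 3: an $\mathfrak a$-extension.** Let $\Gamma$ be the $\mathfrak h$-valued connection form in a local section of the holonomy bundle. Decompose $\mathfrak a=[\mathfrak a,\mathfrak a]\oplus\mathfrak z$, where $\mathfrak z$ is central in $\mathfrak h$.

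The projection $\mathrm{pr}:\mathfrak h\to[\mathfrak a,\mathfrak a]$ is a homomorphism which kills $\mathfrak b$. So $\mathrm{pr}\,\Gamma$ has curvature $\mathrm{pr}\,S$. For $z\in\mathfrak z$, the 2-form $Sz\in\mathfrak h$ is parallel and annihilates $T$, so it is closed. Hence the $\mathfrak z$-component of $S$ is locally $d\gamma$ for a $\mathfrak z$-valued 1-form $\gamma$.

The $\mathfrak a$-valued connection form $\Gamma_{\mathfrak a}=\mathrm{pr}\,\Gamma+\gamma$ thus has curvature $S$. Together with the inclusion $\mathfrak a\subset\mathfrak{so}(V)$, it defines a local $\mathfrak a$-extension $P\to M$. Indeed, (E1) is clear, (E2) holds because $\Gamma-\Gamma_{\mathfrak a}$ centralizes $\mathfrak a$, and (E3) is the definition of $B$. By (5), the curvature of $P$ is $\hat R=R_{\mathfrak b}$.

**Step 4: the quotient.** Since $\mathfrak a$ commutes with $\mathfrak b$, the bundles defined by the $V_i$ and the $\mathfrak b_i$ are parallel on $P$. The curvature $\hat R$ acts trivially on $\mathfrak a\oplus V_0$. So this bundle is locally spanned by a nondegenerate space $\mathfrak l\supset\mathfrak a$ of parallel fields. It is the fixed space of $\mathfrak b$, and $\hat T$ is $\mathfrak b$-invariant, so $\hat T(\mathfrak l,\mathfrak l)\subset\mathfrak l$.

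By Lemma 2(b), $P$ is an $\mathfrak l$-extension of a Riemannian geometry $N$ with tangent space $V_1\oplus\dots\oplus V_n$. Moreover $M=P/\mathfrak a$, and $\mathfrak a^\perp=V_0$ is positive definite.

The map $\rho$ of this extension commutes with $\mathfrak b$. So $\rho=\bigoplus\rho_i$, where $\rho_i$ takes values in the centralizer $\mathfrak c_i$ of $\mathfrak b_i$ in $\mathfrak{so}(V_i)$. By Schur's lemma, $\mathfrak c_i$ is $0$, $\operatorname{Im}\mathbb C$ or $\operatorname{Im}\mathbb H$. As $\pi^*\nabla^N=\hat\nabla+\rho(\theta)$, the bundles $V_i$, $\mathfrak b_i$ and $\mathfrak c_i$ descend to parallel bundles on $N$.

The torsion of $N$ is $\bigoplus\mathfrak b_i$-invariant. It therefore has no component with exactly one factor in some $V_i$, and equals $\sum T_i$ with $T_i\in\Lambda^3V_i$. By Lemma 1(b), $N=\prod N_i$ locally.

**Step 5: the factors.** If $T_i\ne0$, then $\mathfrak b_i$ is $\mathfrak{so}(3)$, $\mathfrak{su}(3)$ or $\mathfrak g_2$. Accordingly $N_i$ is 3-dimensional, strict nearly Kähler, or nearly parallel. In these cases no nonzero element of $\mathfrak c_i$ annihilates $T_i$, so $\rho_i=0$.

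By Lemma 2(c), all factors with $\rho_i=0$ split off from $P$, and hence from $M$. They are of the four kinds listed in Theorem B.

The remaining factors are torsion-free, with $\mathfrak c_i\ne0$. If $\mathfrak c_i=\operatorname{Im}\mathbb C$, then $N_i$ is Kähler. If $\dim N_i=4$ and $\rho_i$ has rank one, replace $\mathfrak c_i$ by $\rho_i(\mathfrak l)$. This line is parallel by (E2), so $N_i$ is again Kähler. In all other cases $\mathfrak c_i=\operatorname{Im}\mathbb H$, and either $\rho_i$ is surjective or $\dim N_i\ge8$. Call these indices quaternionic.

By (5) and (E3),
$$R^N(Y,Z)|_{V_i}\equiv-\sum_j\rho_i\rho_j^*\,\omega_j(Y,Z)\pmod{\mathfrak b_i}.\tag{9}$$
Let $i$ be quaternionic, so that $\mathfrak b_i\cap\mathfrak c_i=0$. For $Y,Z\in V_j$ with $j\ne i$, the left side of (9) vanishes. This gives $\rho_i\rho_j^*=0$.

Now take $Y,Z\in V_i$. If $\rho_i$ is surjective, then $\rho_i\rho_i^*$ is $\mathfrak c_i$-equivariant, hence a scalar $\lambda_i$, and (9) gives (1). If $\dim N_i\ge8$, then (1) is automatic, and (9) gives $\rho_i\rho_i^*=\lambda_i\mathrm{Id}$.

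So we have a coset datum. By Lemma 2(c), the remaining factor of $M$ is its coset bundle. ∎

## 6. Proof of Theorem C

Let $\mathfrak s_i=\mathfrak{su}(m_i)$ for a Kähler factor and $\mathfrak s_i=\mathfrak{sp}(m_i)$ for a quaternionic factor. We use two standard facts [Wa].

* The algebras in (8) which fix a spinor are $\mathfrak{su}(m)$, $\mathfrak{sp}(m)$, $\mathfrak g_2$ and $\mathfrak{spin}(7)$.
* The $\mathfrak s_i$-fixed spinors form the $\mathfrak c_i$-module $E_i$. In the model $\Sigma=\Lambda^{0,*}$, they are spanned by $1$ and the complex volume form in the Kähler case, and by the powers of the complex symplectic form in the quaternionic case.

**Necessity.** Suppose $\mathfrak h$ fixes a spinor, and use the decomposition of §5.2. Restricted to $\mathfrak{so}(V_i)$, the module $\Sigma(V)$ is a sum of spin modules. So each $\mathfrak b_i$ fixes a spinor.

This excludes the 3-dimensional factors. A torsion-free factor with $\rho_i=0$ has holonomy in $\mathfrak b_i$, by (5), so it has a parallel spinor. For the factors with $\rho_i\neq0$ we get $\mathfrak b_i=\mathfrak s_i$.

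For a Kähler index we now have $\mathfrak b_i\cap\mathfrak c_i=0$. So (9) gives $\rho_i\rho_j^*=0$ for $j\ne i$, as before. Put $\lambda_i=\rho_i\rho_i^*$. Pairing (9) with the Kähler form, whose squared norm is $m_i$, gives $\mathrm{Ric}_{N_i}=m_i\lambda_ig$. This proves (a).

An element $x\in\mathfrak a\subset\mathfrak h$ acts on $V$ as $-\hat T_x$. That is, it acts by $\mathrm{ad}_x$ on $\mathfrak a^\perp$ and by $\rho_i(x)$ on $V_i$. As an $\mathfrak a$-module, $\Sigma(V)^{\mathfrak b}$ is therefore a sum of copies of $\Sigma(\mathfrak a^\perp)\otimes\bigotimes E_i$. This proves (b).

**Sufficiency.** The other factors have parallel spinors, so it is enough to treat the coset bundle. By (a), (1) and (5), the curvature of $P$ takes values in $\bigoplus\mathfrak s_i$. So the parallel subbundle $\Sigma(\mathfrak a^\perp)\otimes\bigotimes E_i$ of the spinor bundle of $\mathfrak a^\perp\oplus\pi^*TN$ is flat.

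The algebra $\mathfrak a$ acts on this subbundle by parallel endomorphisms. By (b), there is a nonzero local parallel section annihilated by $\mathfrak a$. The pullback of the connection of $P/\mathfrak a$ differs from $\hat\nabla$ only by the action of $\mathfrak a$. So this section descends to a parallel spinor. ∎

## 7. Comparison with Puhle's classification

Section numbers below refer to the July 2008 arXiv version of [Pu].

**Abelian isotropy occurs.** In (II), take three surfaces with $v_1=(1,0)$, $v_2=(0,2)$ and $v_3=(1,1)$. The quadratic form $|T_X|^2$ has double eigenvalues $1,4,2$ and simple eigenvalues $(7\pm\sqrt{13})/2$. So the isotropy algebra of $T$ is abelian, and this example lies outside the scope of [Pu].

**One class is empty.** The holonomy algebra $\mathbb R\oplus\mathfrak{su}(2)$ of [Pu, §6.4] contains $e_{12}+e_{34}+2e_{56}-4e_{78}$, so it fixes no vector. By Proposition 3 it does not occur.

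**The stated alternative fails.** The two subbundles used in [Pu, §6.5] to split $M$ need not be orthogonal. This leads to the following counterexample, a twisted Sasakian product of the kind studied in [AT, ZZ].

**Proposition 6.** *There is a compact simply connected Spin(7)-manifold with nonzero parallel torsion and non-abelian isotropy algebra which is neither a Riemannian product nor homogeneous.*

*Proof.* Take unit vectors $v_1,v_2\in\mathbb R^2$ with $\langle v_1,v_2\rangle=\frac12$. Let $N_1$ be the Fermat cubic surface, with a Kähler–Einstein metric of constant $\frac52$ [Si]. Let $N_2=S^2$, with curvature 2.

Let $S_i\to N_i$ be the circle bundle whose Euler class is primitive and proportional to $[\omega_i]$. It is simply connected. Scale a connection form $\zeta_i$ so that $d\zeta_i=\omega_i$. Then
$$M=S_1\times S_2,\qquad g=g_{N_1}+g_{N_2}+|v_1\zeta_1+v_2\zeta_2|^2$$
belongs to (II). Being simply connected, it has a global parallel SU(3)-structure, and hence a parallel Spin(7)-structure. Let $V_i$ be the horizontal lift of $TN_i$. The algebra $\mathfrak{su}(V_1)\subset\mathfrak{spin}(7)$ fixes $T$, so the isotropy algebra is non-abelian.

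A parallel vertical field $\xi$ is Killing, with $\nabla^g\xi=\frac12T_\xi$. So for $X\in V_i$,
$$R^g(X,\xi)=\nabla^g_X(\nabla^g\xi)=\tfrac14[T_\xi,T_X]=\tfrac14\langle v_i,\xi\rangle\,v_i\wedge X .$$
Hence the Riemannian holonomy algebra contains $\mathfrak{so}(U_i)$, where $U_i=V_i\oplus\mathbb Rv_i$. An invariant subspace must contain $U_i$ or be orthogonal to it. The spaces $U_1,U_2$ span $V$ and are not orthogonal, so $(M,g)$ is irreducible.

By O'Neill's formulas, $\mathrm{Ric}^g$ has eigenvalue 2 on $V_1$ and $\frac32$ on $V_2$. On the vertical plane it is nonnegative, with trace $\frac32$. So every Killing field preserves $V_1$ and $V_1^\perp$, and descends to a Killing field of $N_1$. A smooth cubic surface has no nonzero holomorphic vector fields, so that field vanishes. Thus $M$ is not homogeneous. ∎
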